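# Borromean counterflow order in the thermodynamic limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the $N$-component Bose–Hubbard model on the square lattice, at one particle per site, has a Borromean supercounterfluid ground state in an open region of couplings. The total particle number is gapped, and correlations of on-site operators that change it decay exponentially. In the same state, all $N-1$ relative phases have simultaneous long-range order.

A bosonic mixture in an optical lattice can be an insulator and a superfluid at once. At integer filling, strong repulsion freezes the net flow. Atoms of different kinds can still trade places, and this counterflow was predicted to be dissipationless [1–3]. Such a supercounterfluid has since been observed with two components [4]. With $N\ge3$ components there are more pairs than independent relative phases. Blomquist, Syrwid, and Babaev named the resulting state Borromean and found Monte Carlo evidence for it on finite lattices [5]. Its hydrodynamics, field theory, and thermal transitions have been developed from effective models [6–9].

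To our knowledge, the existence of this phase in the microscopic model has not been proved. The standard tool, reflection positivity [10,11], is not available. Exact results cover the SU($N$)-symmetric point [12,13] and the one-component Mott insulator [14]. Order has recently been proved for other Hamiltonians without reflection positivity: the dilute three-dimensional Bose gas [15], the Heisenberg ferromagnet [16], and the half-filled fermionic Hubbard model [17]. In this Letter, we prove Borromean order for the Hamiltonian, lattice, and filling of Ref. [5], and for every $N$.

At the hydrodynamic level, the phase has the free-energy density $f\propto\sum_{\alpha<\beta}(\nabla\theta_\alpha-\nabla\theta_\beta)^2$ [5,6]. Two properties therefore have to be established. Operators that depend on the common phase must be disordered, and those that depend on phase differences must order together.

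Consider an $L\times L$ periodic square lattice with

$$
H=-t\sum_{\langle xy\rangle,\alpha}(b^\dagger_{x\alpha}b_{y\alpha}+\text{h.c.})+\frac U2\sum_{x,\alpha}n_{x\alpha}(n_{x\alpha}-1)+\frac{U'}2\sum_{x,\alpha\ne\beta}n_{x\alpha}n_{x\beta}.\tag{1}
$$

We call the components colors, take $U'=1$ as the unit of energy, and set

$$
g=U-1,\qquad n_x=\sum_\alpha n_{x\alpha},\qquad K=H-\tfrac12\sum_x(n_x-1),\qquad O_{\alpha\beta}=\sum_xb^\dagger_{x\alpha}b_{x\beta}.
$$

Fix $L^2$ particles, with color populations differing by at most one. By the Perron–Frobenius theorem, this sector has a unique positive ground state $\psi$.

**Theorem.**

(a) *There are $t_0,\gamma,c>0$ such that the following holds for $0<t\le t_0$ and all $g\ge0$, $N$, and $L$. The state $\psi$ minimizes $K$ over all particle numbers, and all states whose particle number differs from $L^2$ lie at least $\gamma$ higher. If $B_x$ is a product of on-site creation and annihilation operators that changes $n_x$, then*

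$$|\langle\psi|B_x^\dagger B_y|\psi\rangle|\le C_B\,e^{-c|x-y|}\qquad(x\neq y).\tag{2}$$

(b) *For every $N\ge2$ and $p\ge1$ there are $g_0,c'>0$ such that, for $0<g\le g_0$, $0<t\le g^2$, and all sufficiently large $L$,*

$$L^{-4p}\,\big\|O_{\alpha_1\beta_1}\cdots O_{\alpha_p\beta_p}\psi\big\|^2\ge c'g^{2p}\tag{3}$$

*for every choice of colors $\alpha_a\ne\beta_a$.*

For $p=1$, Eq. (3) is off-diagonal long-range order of each particle-hole composite. It holds without any symmetry-breaking field.

The complete proof is in the Supplemental Material. On a length scale slightly below $g^{-1/2}$, a few tagged world lines move almost like random walkers that exchange places with their neighbors. In two dimensions, nearby walkers meet many times, so a small bundle of lines mixes completely. We use such bundles as the sites of a coarse space-time lattice. After conditioning, the colors flowing between them form an *exact* integer-current model with binomial weights. Adding a unit current around a large random loop hardly changes this measure. Yet it exchanges two distant colors at imaginary time zero, which gives Eq. (3).

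Averaging over paths that rarely intersect goes back to Refs. [18–21]. Its use for condensation, with a second-moment bound and detours around bad regions, is due to Ref. [15], the closest work in method. There the paths run through three-dimensional space. The current model constructed here lets them run through space-time, in a dense two-dimensional insulator.

Let us now turn to the possibility, examined numerically in Ref. [5], that the system selects one ordered pair of colors. The ground state might then be a superposition of states with different selected pairs, and the case $p=1$ would not detect this. Equation (3) with $p=N-1$ shows that all relative phases are ordered together. For three colors r, g, b, it includes the product $O_{\rm rb}O_{\rm gb}$, in which two components flow against the third. Lemma 3 below also shows that the colors are mixed on small length scales.

In conclusion, the Borromean phase exists in the thermodynamic limit. Near $U'=U$ it extends to arbitrarily small hopping, with a lower bound on the order that does not depend on $t$. The simulations of Ref. [5] found no stiffness for $t/U\lesssim0.02$, but their temperature $t/L$ exceeded the exchange energy $2t^2/U'$ there. Our result suggests that this region is a thermal effect, and that experiments need temperatures below the exchange scale. The threshold $g_0$ is small and not explicit, so the theorem does not cover the simulated value $U'=0.9U$. We have also not computed the counterflow stiffness.

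## Supplemental Material

Write $K=-t\sum_eh_e+\sum_xv_x$, where $h_e$ is the hopping operator on the edge $e=xy$ and

$$v_x=\tfrac12(n_x-1)^2+\tfrac g2\sum_\alpha n_{x\alpha}(n_{x\alpha}-1).$$

A site with $n_x\ne1$ is a *defect*. Let $E_0$ be the minimum of $K$ on Fock space. For a normalized state $\phi$, put $\mathcal E=\langle K\rangle-E_0$, $\kappa_x=\langle(n_x-1)^2\rangle$, and $\kappa(A)=\sum_{x\in A}\kappa_x$. Constants $C,c$ never depend on $L$, $g$, $t$, or $\phi$.

### A. The insulating property

**Lemma 1.** *For small $t$ and every set $A$ of sites, $\kappa(A)\le C(\mathcal E+t|A|)$.*

*Proof.* Putting one particle on each site of $A$ costs no energy. The Hamiltonian of the complement of $A$ is therefore at least $E_0$. Since $\pm h_e\le n_x+n_y$ and $n\le1+(n-1)^2$,

$$\kappa(A)\le2\mathcal E+Ct\,[\kappa(A^+)+|A|],$$

where $A^+$ is $A$ together with its neighbors. Now iterate, noting that the $j$th neighborhood has at most $Cj^2|A|$ sites. ∎

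*Gap and decay.* Divide imaginary time into slabs of length $\tau$. A box (site $\times$ slab) is *active* if it contains a defect or a hop touches it. Given a set $\mathcal A$ of boxes, multiply each world-line weight by

$$G=\exp\Big[2c_1\tau\,\#\{\text{hops touching }\mathcal A\}+c_1\int_{\mathcal A}(n-1)^2\Big].$$

An active box contains a hop or is a defect throughout. Hence $G\ge e^{c_1\tau|\mathcal A|}$ when all of $\mathcal A$ is active.

In a slab containing $j$ boxes of $\mathcal A$, Lemma 1 bounds the modified Hamiltonian below by $E_0-Cte^{2c_1\tau}j$, provided $c_1$ and $te^{2c_1\tau}$ are small. Choose $\tau$ large and then $t_0$ small. Between unit vectors a time $\beta$ apart, configurations with all of $\mathcal A$ active then have weight at most $100^{-|\mathcal A|}e^{-\beta E_0}$. This remains true with an extra factor $G^{1/2}$.

Group the active boxes into clusters, allowing diagonal contact. Each cluster conserves its charge $\sum(n_x-1)$. If the particle number is not $L^2$, some cluster must span the whole time interval. There are at most $26^j$ chains of $j$ boxes starting from a given box. The total weight is thus at most $CL^2e^{-\beta E_0}(0.26)^{\beta/\tau}$, which proves the gap.

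Similarly, inserting $B_x^\dagger B_y$ at time zero forces a chain from $x$ to $y$ or to the ends of the time interval. The insertion is a partial isometry times a polynomially bounded function of $n_x$ and $n_y$. That function is at most $C_BG^{1/2}$ once the four adjacent boxes are added to $\mathcal A$. This proves Eq. (2) for any positive minimizer of $K$.

*The balanced sector is minimal.* We use a loop decomposition of the type in Ref. [22]. Label the particles and sum over their initial and final positions. The resulting partition function at fixed populations has the sector's ground energy as its decay rate.

The potential is a color-blind part minus $g$ times the number of same-site pairs with different colors. Expanding the exponential of the second part produces *links*. Each link has weight $g\,ds$ and requires two lines on one site to have different colors.

Consider the lines of colors 1 and 2. At each link between them, sum over the two ways of continuing the lines, which have equal color-blind weight. The remaining constraint is that the two incoming colors differ and the two outgoing colors differ. Joining incoming to incoming and outgoing to outgoing pieces gives loops and arcs, each with two colorings of equal weight.

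Only arcs that span the time interval contribute to the population difference, each by $\pm1$. The difference is therefore a sum of independent fair signs. Making two populations more equal cannot decrease the partition function. This completes the proof of (a).

### B. Local energy bounds

From now on $g$ is small and $t\le g^2$. Let $\ell$ be the largest integer with $g\ell^2\le(\ln\ell)^{-4/5}$, and set

$$\rho=\lceil(\ln\ell)^{3/10}\rceil,\qquad M=\rho^2,\qquad J=2t^2,\qquad T=\ell^2/J.$$

Let $\Pi_e$ project on occupations $(1,1)$ on $e$, and $\Pi_e^*$ on $(2,0)$ and $(0,2)$. Put $R_e=th_e\Pi_e$ and

$$\varepsilon_x=\Big\|(n_x-1)\Big(1-\sum_{e\ni x}R_e\Big)\phi\Big\|^2+t\sum_{|w-x|\le2}\kappa_w+g^2t^2 .$$

**Lemma 2.** *For every $A$,*

$$\kappa(A)\le C(\mathcal E+t^2|A|),\qquad\sum_{x\in A}\varepsilon_x\le C(\mathcal E+g^2t^2|A|).$$

*Proof.* Make a local Schrieffer–Wolff rotation [23], as is also done in Ref. [17], with $S=\sum_{e\ni x}(R_e-R_e^\dagger)$. Since $\|S\|\le Ct$ and $[\sum v,R_e]=R_e+O(gt)$,

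$$e^{-S}Ke^{S}=K+\sum_{e\ni x}(R_e+R_e^\dagger)+Y .$$

Here $Y$ acts within distance 2 of $x$. It is $O(gt)$ relative to $(1+\sum_{|w-x|\le2}n_w)^{1/2}$, because $S$ conserves each $\max(n_w,2)$.

In the rotated state $e^{-S}\phi$, test whether $n_x=1$. If it is not, replace the state of $x$ by a single particle. Then rotate back. Let $a=\|(n_x-1)e^{-S}\phi\|^2$ and $\bar\kappa=t^2+\sum_{|w-x|\le2}\kappa_w$. Three terms of the energy change.

- The term $v_x$ decreases by at least $a/2$.
- The uncancelled hopping at $x$ is $-t\sum_{e\ni x}(1-\Pi_e)h_e(1-\Pi_e)$. Its expectation is $O(t\bar\kappa)$ before the reset and zero afterwards.
- Every term in the change of $Y$ has the projector on $n_x\ne1$ on one side. The change is thus at most $Cgt\sqrt{a(1+\bar\kappa)}$.

The energy therefore drops by at least $a/4-C(t\bar\kappa+g^2t^2)$. The drops at well-separated sites add, and their sum cannot exceed $\mathcal E$. Splitting $A$ into finitely many such families gives

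$$\sum_{x\in A}a\le C\big[\mathcal E+t\,\kappa(A^{++})+g^2t^2|A|\big].$$

Lemma 1 and $\kappa_x\le2a+Ct^2$ give the first claim. Inserting that claim back gives the second, since the first term of $\varepsilon_x$ is at most $2a+Ct^4$. ∎

On the range of $\Pi_e$, let $P_e$ exchange the two colors and let $\delta_e$ indicate that they agree. Define

$$d_e=\langle(1-P_e)\Pi_e\rangle,\qquad s_e=\langle(\delta_e-1/N)\Pi_e\rangle,\qquad D_x=\sum_{i<j\text{ at }x}(\delta_{c_ic_j}-1/N),$$

where $c_i$ is the color of particle $i$. Since $R_e$ changes occupations only on $e$, for $e\ni x$ we have

$$\|\Pi_e^*\phi-R_e\phi\|^2\le C\varepsilon_x,\qquad\text{Prob}(x\text{ and two of its neighbors are defects})\le C\varepsilon_x.\tag{4}$$

Also $|D_x|\le(n_x-1)^2$ and $R_e^\dagger D_xR_e=t^2(1+P_e)(\delta_e-1/N)\Pi_e\ge2t^2(\delta_e-1/N)\Pi_e$. Cross terms between different edges require another defect. Hence

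$$g\langle D_x\rangle\ge2gt^2\sum_{e\ni x}s_e-C\varepsilon_x.\tag{5}$$

For a square $B$ of sites, let $\Pi_B$ project on single occupancy throughout $B$. Let $f_\alpha$ be the color fractions in $B$, and set $u_B=\langle\Pi_B\sum_\alpha(f_\alpha-1/N)^2\rangle$. We write $u_x$ when $B$ has side $\rho$ and lower left corner $x$.

**Lemma 3.** *Let $\phi\ge0$ have $L^2$ particles, and let $A$ be a union of $k$ squares of side $O(\ell)$. Then*

$$\sum_{e\subset A}d_e\le C\Big(\frac{\mathcal E}{t^2}+\frac k{\ln\ell}\Big),\qquad\sum_{x\in A}u_x\le C\Big(\frac{\mathcal E}{gt^2}+\frac{k\ell^2}{(\ln\ell)^{1/5}}\Big).$$

*Proof.* Regard $\phi^2$ as a distribution of labelled positions $X$ and colors. Choose angles $\theta_x\in[0,\pi/2]$. Independently give each particle a fresh uniform color with probability $\sin^2\theta_x$, where $x$ is its site. The square root $\tilde\phi$ of the new distribution is a bosonic state, so $\mathcal E\ge\langle K\rangle_\phi-\langle K\rangle_{\tilde\phi}$.

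The interaction energy drops by $g\sum_xw_x\langle D_x\rangle$, with $w_x=1-\cos^4\theta_x$.

The overlap $\sum\sqrt{\nu\nu'}$ of two measures cannot decrease when one random map is applied to both. The recoloring maps before and after a hop differ only in one coin toss. Therefore $\langle h_e\rangle_{\tilde\phi}\ge\cos(\theta_x-\theta_y)\langle h_e\rangle_\phi$. Since $t\langle h_e\rangle\le C(t^2+\kappa_x+\kappa_y)$, Lemma 2 applied to level sets bounds the total kinetic loss by $C[\mathcal E+t^2\sum_e(\theta_x-\theta_y)^2]$.

There is a kinetic gain on *inner* edges, those with $\theta=\pi/2$ at both ends. A configuration with occupations $(2,0)$ or $(0,2)$ on $e$ has two singly occupied parents. Call the three amplitudes $\phi^*,\phi_1,\phi_2$. Recoloring makes the two parents equal, so by the overlap inequality the energy drops by at least

$$2t\sum\phi^*\Big[\sqrt{2(\phi_1^2+\phi_2^2)}-\phi_1-\phi_2\Big]\ge\frac{2t}3\sum\phi^*\frac{(\phi_1-\phi_2)^2}{\phi_1+\phi_2}\ge ct^2d_e-C\varepsilon_x.$$

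The last step distinguishes whether $\phi^*\ge t(\phi_1+\phi_2)/2$, and uses Eq. (4) when it is not. Together with Eq. (5), these bounds give

$$c\sum_{e\text{ inner}}d_e+2g\sum_{e=xy}(w_x+w_y)s_e\le C\Big[\frac{\mathcal E}{t^2}+\sum_e(\theta_x-\theta_y)^2+g^2|\text{supp}\,\theta|\Big].\tag{6}$$

Next we bound $s_e$ below. Let $B\supset e$ be a square of side $r$, and let $d(B)=\sum_{e'\subset B}d_{e'}$. Any two sites of $B$ can be moved onto $e$ by $Cr$ neighbor exchanges. These change $\Pi_B\phi$ by at most $Cr\sqrt{d(B)}$ in norm. The fraction of pairs in $B$ with equal colors is at least $\sum f_\alpha^2-2/r^2$. Averaging over pairs gives

$$s_e\ge u_B-b_e(r),\qquad b_e(r)=Cr^{-2}+Cr^4d(B)+\kappa(B).\tag{7}$$

We apply Eq. (6) twice. First take $\theta=\pi/2$ on the $2\ell^{1.05}$-neighborhood $A''$ of $A$ and zero elsewhere. Using $s_e\ge-1$ gives

$$d(A'')\le C(\mathcal E/t^2+k\ell^{1.05}).$$

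Then take $\theta=\pi/2$ on the $\ell$-neighborhood $A'$ of $A$, decreasing to zero at distance $\ell^{1.05}$. Use a logarithmic profile around each square and take their maximum, so that $\sum(\theta_x-\theta_y)^2\le Ck/\ln\ell$. With $r=\lceil\ell^{0.1}\rceil$, the preceding bound and Lemma 2 give

$$g\sum_{e\text{ meeting supp}\,\theta}b_e(r)\le C(\mathcal E/t^2+k\ell^{-0.1}).$$

Since $s_e+b_e(r)\ge0$, Eq. (6) now bounds both $d(A')$ and $g\sum_{e\subset A'}[s_e+b_e(r)]$ by $C(\mathcal E/t^2+k/\ln\ell)$. Finally, apply Eq. (7) with $r=\rho$. ∎

### C. An integer-current model inside the world lines

Fix two colors, called 1 and 2. Let $\mathsf P$ be the ground-state measure on labelled world lines $\omega$. It is the stationary reversible process in which a hop $X\to X'$ has rate $t\psi(X')/\psi(X)$.

Given $\omega$, add links as a Poisson process of rate $g$ on each same-site pair with different colors. On a long time interval, the joint weight is then color-blind, apart from the link constraints and the factors $\psi$ at the two ends.

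*Hubs.* Fix an integer $m$ and let $R=\lfloor L/(10\ell)\rfloor$. For each $z=(z_1,z_2,j)\in\mathbb Z^3$ with $|z|_\infty\le R+2$, choose independently:

- a uniform position in the cell $\ell(z_1,z_2)+[0,\ell)^2$;
- a uniform time in $[(j+0.3)T,(j+0.4)T]$.

At that position and time place a *hub*, which is a row of $6m$ squares of side $\rho$. Its sites are *ports*. Each square is a *group* of $M$ ports, and $m$ groups are assigned to each neighbor of $z$.

*Channels.* For a coarse edge $zz'$, pair the $m$ groups assigned to it at $z$ with the $m$ at $z'$. Follow forward in time the lines that start at singly occupied ports. Drop a line when it leaves a fixed square of side $9\ell$ centered on one of the two cells.

Stop following a pair of groups when a line from one first shares a site with a line from the other. Ties are broken by port order. In any case stop at time $(j+0.9)T$, where $j$ is the larger layer index. A meeting defines a *channel*. Its two *legs* run from the two ports to the meeting.

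*Mixing.* If all $6m$ channels of $z$ exist, follow the $6m$ lines of its legs backward from the hub for a time $\ell/J$. Stop if one of them moves farther than $\ell$ from the hub.

These lines define a bijection $\pi$ from their lower ends to the ports. Hold their unlabelled occupation history fixed, and let $\chi(\pi)$ be the fraction of compatible labelled histories that produce $\pi$. Independently switch on a *flag* with probability $\min_{\pi'}\chi(\pi')/\chi(\pi)$.

A hub is *sound* if all of the following hold:

1. Its ports are singly occupied and all its channels exist.
2. Its backward stage is completed and its flag is on.
3. No line segment that it follows carries a link or is also followed by another hub.

A channel is *open* if it joins two sound hubs and its legs have colors 1 and 2. Let $k_{zz'}$ count the open channels whose leg from $z$ has color 1.

Consider two operations. One changes the labelled history in the backward stage of a sound hub. The other exchanges the two continuations at the meeting of an open channel. Colors outside the backward stages and legs are held fixed. Let the *environment* $\xi$ be the class of consistently colored configurations reachable by combining these operations.

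**Lemma 4.** *Given $\xi$, the leg colors of the open channels are uniformly distributed, subject to fixed values of $\sum_{z'}k_{zz'}$. In particular, on that constraint set $k$ has weight*

$$W(k)\propto\prod_{\{z,z'\}}\binom{k_{zz'}+k_{z'z}}{k_{zz'}},\qquad k_{zz'}+k_{z'z}\text{ fixed}.\tag{8}$$

*Proof.* The operations do not change which segments are followed. Forward exploration starts at the ports and stops at the meeting. Backward exploration depends only on the unlabelled history. By condition 3, no other hub passes through a modified point. The sound hubs and open channels are therefore the same throughout the class.

The color-blind weight and the end factors are unchanged, and no link is affected. At each sound hub, the flag makes all bijections $\pi$ equally weighted. The number of bijections that deliver prescribed colors to the ports is the same for every arrangement with the correct color counts. ∎

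For an oriented coarse cycle $\Gamma$, write $k+\Gamma$ for the result of increasing $k_{zz'}$ and decreasing $k_{z'z}$ by one along each of its steps $z\to z'$. This preserves the constraints.

Fix $m_0\ge2$. A site with $|z|_\infty\le R$ is *good* if it and its neighbors are sound, and $k_{zz'},k_{z'z}\ge m_0$ for every neighbor $z'$. Let $\mathcal B(k)$ be the set of the other sites in this range, called *bad*. Define $\mathcal B^+(k)$ in the same way with threshold $m_0+1$.

### D. Bad sites are rare

**Lemma 5.** *Given $\delta>0$ and $m_0$, there are $m$ and $g_0$ such that, for $g\le g_0$, large $L$, and every set $\mathcal A$ of coarse sites,*

$$\mathsf P(\mathcal A\subset\mathcal B^+)\le\delta^{|\mathcal A|}.$$

*Proof.* We use the entropy method [24]. Below, $o(1)$ refers to $\ell\to\infty$ at fixed $m$ and $\delta$, uniformly in $\mathcal A$ and $L$.

**Step 1: a tilted measure.** Given $\omega$, the events $z\in\mathcal B^+$ have a bounded range of dependence. After changing $\delta$, we may assume that $\mathcal A$ is sparse enough for them to be independent. Let $p_z(\omega)$ be their conditional probabilities.

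Suppose $\mathsf E\prod_{z\in\mathcal A}p_z>\delta^{|\mathcal A|}$, and define $\mathsf Q\propto\mathsf P\prod_z\max(p_z,\delta/2)$. Its relative entropy $\mathcal H$ with respect to $\mathsf P$ satisfies $0\le\mathcal H\le|\mathcal A|\ln(1/\delta)$. Nonnegativity of $\mathcal H$ and Jensen's inequality give

$$\frac1{|\mathcal A|}\sum_{z\in\mathcal A}\mathsf E_{\mathsf Q}\,p_z\ge\delta/2.\tag{9}$$

We will bound the left side by $Ce^{-cm}+o(1)$, where these two constants depend only on $N$. For large $m$ and then large $\ell$, this is a contradiction. From here on, probabilities are taken under $\mathsf Q$, with freshly drawn hubs, links, and flags, and are averaged over $z\in\mathcal A$.

**Step 2: the hopping rates.** Let $\phi_s^2$ be the law of the configuration at time $s$. Let $q$ be the history-dependent hopping rates of $\mathsf Q$, and $r$ those of $\mathsf P$. Then

$$\int\mathcal E(\phi_s)\,ds\le\mathcal H,\qquad\mathsf E_{\mathsf Q}\int\sum_{\rm hops}(\sqrt q-\sqrt r)^2ds\le\mathcal H.\tag{10}$$

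For the first bound, let $\mathcal L$ be the generator of $\mathsf P$, and put $V_s=-\mathcal L(\phi_s/\psi)/(\phi_s/\psi)$. The operator $\mathcal L+V_s$ has top eigenvalue zero, so $\mathsf Ee^{\int V_s}\le1$. Since $\mathsf E_{\mathsf Q}V_s=\mathcal E(\phi_s)$, the entropy inequality applies. The second bound follows from the entropy formula for jump processes and $q\ln(q/r)-q+r\ge(\sqrt q-\sqrt r)^2$.

Define reference rates $r^0$ for a single particle's hop according to the occupations of its edge:

- $r^0=2t^2$ from $(1,1)$, which *opens* an excursion;
- $r^0=1/2$ from $(2,0)$ or $(0,2)$ into the empty site, which *closes* it;
- $r^0=0$ otherwise.

For a hop $X\to X'$ put $\varrho=t\phi_s(X')/\phi_s(X)$. For every $y>0$,

$$\phi_s(X)^2(\sqrt y-\sqrt\varrho)^2\le[y\phi_s(X)-t\phi_s(X')]^2/y.$$

With $y=r$, the right side sums to $2\mathcal E(\phi_s)$ by the eigenvalue equation for $\psi$. With $y=r^0$, its sum over opening and closing hops on $e$ is

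$$2\sum\big\{[\phi^*-t(\phi_1+\phi_2)]^2+t^2(\phi_1-\phi_2)^2\big\}\le C(\varepsilon_x+t^2d_e).$$

For the remaining hops, $\sum\phi_s^2\varrho\le Ct(\kappa_x+\kappa_y)\le C\varepsilon_x$.

Let $\Xi_e$ be the sum of three terms:

- $\sum(\sqrt q-\sqrt{r^0})^2$ over hops on $e$;
- $t^2$, if $e$ contains a defect;
- $1$, if an end of $e$ and two of that end's neighbors are defects.

Consider the space-time neighborhood of $z$, of width $C\ell$ and duration $CT$. Lemmas 2 and 3, Eqs. (4) and (10), and the triangle inequality give

$$\frac1{|\mathcal A|}\sum_z\mathsf E_{\mathsf Q}\int_{\text{near }z}\sum_e\Xi_e\,ds\le\frac{C\ell^2}{\ln\ell}.\tag{11}$$

Since $\mathsf P$ is reversible, the same bound holds for the time-reversed process.

**Step 3: direct estimates.** Call the particles at the ports *tags*. Given $\omega$ and the hub times, a specified particle is a tag of a specified hub with probability at most $CM/\ell^2$. Together with Lemmas 2 and 3, this shows that each of the following holds with probability $1-o(1)$ for the hubs near $z$.

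- At hub times, all ports and tags are on singly occupied sites.
- Each group has a fraction at least $1/(2N)$ of each color.
- No followed line carries a link. The expected number of such links is at most $CgM\ell^2\to0$.
- No line is a tag of two hubs. The exceptional probability is at most $CM^2/\ell^2$.
- Hub times are more than $\ell/J$ apart, and each hub is created at distance at least $\ell^{0.9}$ from the earlier tags.

**Step 4: the tags perform stirring.** Record the hops that open and close excursions involving the tags. The record is *broken* if any other hop touches a tag or its current excursion. In the reference law it is never broken. There, each edge at a tag opens at the rates $r^0$ unless it touches a recorded excursion, and closes at the rates $r^0$.

We use the Hellinger-process inequality [25]. Two marked point processes with the same initial data and intensities $q,q^0$ have total-variation distance at most

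$$C\Big[\mathsf E\int\sum(\sqrt q-\sqrt{q^0})^2ds\Big]^{1/2}.$$

By convexity, $q$ may be conditioned on the full history.

Here the integrand is at most $C\sum\Xi_e$ over edges near the tags. Indeed, an opening can be blocked only by a defect, and a breaking hop with $r^0>0$ requires three defects. By Eq. (11) and the bound on tag probabilities, the distance is $O(\sqrt{M/\ln\ell})=o(1)$. This comparison can be started at any hub time, conditionally on the past, and chained across later hub times. It also applies backward in time, conditionally on the future.

Reference excursions have mean duration one, and $M^2\ell^2t^2\to0$. They can therefore be treated as instantaneous, up to an event of probability $o(1)$. We obtain the *stirring process*: each edge has meetings at rate $2J$, and each meeting exchanges the two lines with probability $1/2$.

Until they meet, two lines are independent random walks. We use the standard planar estimates [26]. Two walks starting at distance $D\le\ln\ell$ fail to meet within time $\ell/J$ with probability at most

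$$C\ln(2+D)/\ln\ell\le C\ln\ln\ell/\ln\ell=o(1/M).\tag{12}$$

During that time they move less than $\ell^{3/4}$, except with probability $O(e^{-c\sqrt\ell})$. The remaining steps are computations for the stirring process.

**Step 5: the channels exist.** Measure time in units of $1/J$. Until their first meeting, two paired groups evolve as independent symmetric exclusion processes $\eta,\eta'$, killed at the boundary of their square. A meeting corresponds to a collision of these processes. Let

$$Z=\int\sum_x\eta_s(x)\eta'_s(x)\,ds,$$

integrated over the last $0.4\ell^2$ time units before the deadline.

During this interval the mean densities $\bar\eta,\bar\eta'$ are at most $CM/\ell^2$ everywhere, and at least $cM/\ell^2$ on a common cell. Hence $\mathsf EZ\ge cM^2$.

Distinct sites are negatively correlated [27]. Their covariance starts at zero and solves the killed two-particle equation with source $-[\bar\eta(x)-\bar\eta(w)]^2$ on neighboring sites. With $\mathsf p$ the free heat kernel, it follows that for $s'>s$,

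$$\mathsf E[\eta_s(x)\eta_{s'}(x')]\le\bar\eta_s(x)\big[\mathsf p_{s'-s}(x,x')+\bar\eta_{s'}(x')\big].$$

Since $\int_0^{\ell^2}\sum_{x'}\mathsf p_s(x,x')^2ds\le C\ln\ell$, we find $\operatorname{Var}Z\le C(\ln\ell+M)\,\mathsf EZ$. Thus

$$\text{Prob}(Z=0)\le C(\ln\ell+M)/M^2=o(1).$$

**Step 6: both orientations are frequent.** Fix a coarse edge. For each of the $m$ groups of its earlier hub, consider the index of the port that supplies the leg.

Exchange the continuations of two lines in one group at their first meeting, if this occurs within time $\ell/J$ of the hub. This preserves the stirring law, and it transposes the two port indices. By Eq. (12), the law of the $m$ indices is invariant under each such transposition up to $o(1/M)$. It is therefore within $o(1)$ of the uniform law.

Apply the same argument at the later hub, conditionally on the past. Its $m$ indices are uniform and independent of the earlier ones, again up to $o(1)$. Step 3 ensures that no channel meeting intervenes during these initial stages, apart from a negligible probability.

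Each color fills a fraction at least $1/(2N)$ of each group. Except with probability $Ce^{-cm}+o(1)$, at least $m/(4N)$ earlier legs therefore have color 1. At least $m/(16N^2)$ of these are paired with a leg of color 2. The same holds with the colors reversed. Choose $m\ge16N^2(m_0+1)$.

**Step 7: the flag is on.** Use the backward comparison. The selected ports are determined by the future, so they are part of its initial data. In the reference law, labelled histories with the same unlabelled history are equally likely.

Exchanging two lines at their first meeting and using Eq. (12) shows that $\chi$ is invariant under each transposition of ports, up to an error with mean $o(1)$. Since $m$ is fixed, $\chi$ tends in probability to the uniform law. The backward stage is therefore completed, with the flag on, with probability $1-o(1)$.

Steps 3–7 bound the left side of Eq. (9) by $Ce^{-cm}+o(1)$, as required. ∎

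### E. Shifting the current around a loop

Fix a small $\epsilon>0$, take $m_0\ge C/\epsilon$, and choose $\delta$ sufficiently small in terms of $\epsilon$. Constants in this part do not depend on these choices. Take spatial coarse sites $X$ and $Y=X+(n,v)$ with

$$|X|_\infty\le R/10,\qquad R/100\le n\le R/50,\qquad0\le v\le n.$$

*Random loops.* We use a variant of the unpredictable paths of Ref. [18]. Set

$$\zeta(i)=\sum_{j\ge0}\sum_{l\in\mathbb Z}2^{3j/4}\sigma_{jl}\,\big(1-|2^{-j}i-l|\big)_+ ,$$

keeping only the terms supported in $[0,n]$. The $\sigma_{jl}$ are independent and uniform in $[-1/20,1/20]^2$. Each component of $\zeta$ is 1-Lipschitz and vanishes at $0$ and $n$. Join the points

$$\Big(X_1+i,\ X_2+\lfloor vi/n+\zeta_1(i)\rfloor,\ \lfloor2\min(i,n-i)+\zeta_2(i)\rfloor\Big),\qquad0\le i\le n,$$

by shortest lattice paths. Close this arc with its mirror image under $j\mapsto-1-j$. The resulting loop $\Gamma$ crosses time zero upward at $X$ and downward at $Y$, and nowhere else.

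For two independent loops, we claim

$$\mathsf E\exp\Big[2\epsilon\sum_{z\in\Gamma_1}e^{-\text{dist}(z,\Gamma_2)}\Big]\le1+C\epsilon.\tag{13}$$

By the Lipschitz property, the sum is at most $C\sum_i\varphi_i$, where $\varphi_i=e^{-c|\zeta(i)-\zeta'(i)|}$.

Let $i'<i$ and $D=\min(i-i',n-i)\ge2$. Some term of $\zeta$ has scale comparable to $D$, is supported in $[i',n]$, and has amplitude at least $cD^{3/4}$ at $i$. Integrating over its two-component coefficient bounds the mean of $\varphi_i$, given both paths up to $i'$, by $CD^{-3/2}$. These bounds have a bounded sum over $i>i'$. Expanding $\prod_i(1+C\epsilon\varphi_i)$ now gives Eq. (13).

*Detours.* Group the bad sites into clusters, allowing diagonal contact. Consider the good sites that lie on $\Gamma$ or touch a cluster meeting $\Gamma$. Let $\gamma(\Gamma,k)$ be the first simple cycle of such sites, in a fixed order, that has exactly the same two crossings of time zero. If there is none, the move fails.

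The exterior boundary of a finite cluster in $\mathbb Z^3$, including diagonal neighbors, is nearest-neighbor connected [28]. The cycle therefore exists if every cluster meeting $\Gamma$ in layer $j$ has at most $|j+\frac12|-2$ sites. The loop has at most $Ch$ sites within $h$ layers of time zero. By Lemma 5 and a count of connected sets, the move fails with probability at most $C\delta$.

*Second moment.* Draw $(\xi,k)$ from $\mathsf P$ and replace $k$ by $k+\gamma(\Gamma,k)$, discarding failures. Let $F$ be the density of the result with respect to $\mathsf P$. Then $\mathsf EF\ge1-C\delta$.

In $\mathsf EF^2$, two moves $k_1+\gamma_1=k_2+\gamma_2$ have the same outcome. Put $k_0=k_1-\gamma_2=k_2-\gamma_1$. This is an allowed current, because the cycles use only good sites. By Eq. (8), the weight of this pair of moves is

$$\frac{W(k_0+\gamma_1)W(k_0+\gamma_2)}{W(k_0+\gamma_1+\gamma_2)}\le W(k_0)\,(1+C/m_0)^{\#\text{shared edges}}\le W(k_0)\,e^{\epsilon|\gamma_1\cap\gamma_2|}.\tag{14}$$

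All edges used by only one cycle cancel exactly.

The cycles depend on the currents, so we must count the pairs $(\gamma_1,\gamma_2)$ compatible with given $k_0,\Gamma_1,\Gamma_2$. Split $\mathcal B^+(k_0)$ into components by joining sites at sup-distance at most 2. Their 1-neighborhoods are disjoint. Let $V_i$ be the union of $\Gamma_i$ and the neighborhoods that meet it.

We have $\mathcal B(k_i)\subset\mathcal B^+(k_0)$. Hence $\gamma_i$ lies in $V_i$ and is determined by $\mathcal B(k_i)\cap V_i$. This set can differ from $\mathcal B(k_0)\cap V_i$ only inside $V_1\cap V_2\cap\mathcal B^+(k_0)$. If that intersection has $b$ sites, there are at most $4^b$ compatible pairs.

Call a component *shared* if its neighborhood meets both loops. The set $V_1\cap V_2$ is covered by $\Gamma_1\cap\Gamma_2$ and the shared neighborhoods. Equation (14) thus gives

$$\mathsf EF^2\le\mathsf E\Big[e^{\epsilon|\Gamma_1\cap\Gamma_2|}\prod_{\mathcal C\text{ shared}}(4e^{27\epsilon})^{|\mathcal C|}\Big].$$

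Fix the loops and sum over disjoint families of possible shared components, using Lemma 5. The mean of the product is at most $\exp\sum_{\mathcal C}(4e^{27\epsilon}\delta)^{|\mathcal C|}$.

There are at most $C^s$ possible components of size $s$ whose neighborhood contains a given $z\in\Gamma_1$. Such a component can be shared only if $s\ge\text{dist}(z,\Gamma_2)/2$. For small $\delta$, the exponent is therefore at most $\epsilon\sum_{z\in\Gamma_1}e^{-\text{dist}(z,\Gamma_2)}$. Equation (13) yields $\mathsf EF^2\le1+C\epsilon$, and hence

$$\mathsf E|F-1|\le C\sqrt\epsilon.\tag{15}$$

*Return to the particles.* Implement the move by reversing one uniformly chosen open channel of the required orientation on each edge of $\gamma$. By Lemma 4, the new leg colors have the correct conditional law given $\xi$ and the new current.

Among the modified segments, only the lower legs of the two crossing edges pass through time zero. The time-zero configuration therefore changes in exactly two places. One particle within $C\ell$ of $\ell X$ changes from color 2 to 1, and one within $C\ell$ of $\ell Y$ changes from 1 to 2.

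Let $\mu(\sigma)=\psi(\sigma)^2$ be the ground-state law of the occupations $\sigma=(n_{x\alpha})$. We have constructed a sub-Markov kernel $\mathcal T$ that makes this change. By Eq. (15), it satisfies $\|\mu\mathcal T-\mu\|_1\le C\sqrt\epsilon$.

Compose $p$ such kernels, for color pairs $(\alpha_a,\beta_a)$ and locations $(X_a,Y_a)$ whose $2p$ neighborhoods are disjoint. Choose $\epsilon$ so that $Cp\sqrt\epsilon\le1/2$. The joint law of the initial and final configurations has first marginal at most $\mu$. Its second marginal is within $1/2$ of $\mu$ in $\ell^1$ norm.

Trim this joint law so that both marginals are at most $\mu$. Its mass is still at least $1/2$, and its value at $(\sigma,\sigma')$ is at most $\min[\mu(\sigma),\mu(\sigma')]\le\psi(\sigma)\psi(\sigma')$. Every nonzero matrix element of $b^\dagger_{x\alpha}b_{x\beta}$ is at least one. Therefore

$$\sum_{x_a\text{ near }\ell X_a,\ y_a\text{ near }\ell Y_a}\Big\langle\psi\Big|\prod_{a=1}^p b^\dagger_{y_a\beta_a}b_{y_a\alpha_a}\,b^\dagger_{x_a\alpha_a}b_{x_a\beta_a}\Big|\psi\Big\rangle\ge\frac12 .$$

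All terms in the expansion of $\|O_{\alpha_1\beta_1}\cdots O_{\alpha_p\beta_p}\psi\|^2$ are nonnegative. For large $L$ there are at least $c(L/\ell)^{4p}$ admissible choices of locations, and each term is counted a bounded number of times. Since $\ell^2\le1/g$, this proves Eq. (3). ∎
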